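\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\mE}{\mathsf{E}}
\newcommand{\mA}{\mathsf{A}}
\newcommand{\ba}[1]{\overline{#1}}
\newcommand{\detp}{\operatorname{det}'}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\re}{Re}

\title{Short proofs for the generating series and the asymptotics
of classical spin networks}
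\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two main theorems of Costantino and March\'e on
classical spin networks. In the first part, their determinant formula for the
generating series with holonomies is derived from a formal differential
equation, with no integration. In the second part, their asymptotic formula is
derived from Laplace's method and a matrix factorization. The factorization
also shows that the last of their three non-degeneracy hypotheses can be
dropped.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be a connected trivalent graph with $2N$ vertices and a cyclic
order at each of them. Given an admissible coloring $c$ of its edges by natural
numbers, one gets a number $\la\Gamma,c\ra$ by contracting invariant tensors of
$\mathrm{SU}_2$ along the edges \cite{Pe}. These evaluations include the
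$6j$-symbols.

Their generating series go back to Schwinger and Bargmann \cite{Sc,Ba}.
Westbury computed the series of every planar graph \cite{We}, and Garoufalidis
and van der Veen that of every graph \cite{GV}. The behavior of
$\la\Gamma,kc\ra$ for large $k$ was predicted for the tetrahedron by Ponzano and
Regge \cite{PR}, and their formula was proved by Roberts \cite{Ro}.

Costantino and March\'e \cite{CM} obtained a general theorem on each of these
two subjects, their Theorems 1.1 and 1.3. We prove both again, in two
independent parts. Apart from definitions, nothing is taken from \cite{CM}. The
results used without proof are the Clebsch--Gordan rule and Laplace's method,
which is stated in Appendix \ref{app}.

\subsection{Generating series with holonomies}

Write $V,E,H,A$ for the sets of vertices, edges, half-edges and angles of
$\Gamma$. A connection $\psi:H\to\mathrm{SL}_2(\C)$ gives a twisted evaluation
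$\la\Gamma,c,\psi\ra$; the definitions are recalled in Section \ref{sec:def}.
In $\C[[X_\alpha,\alpha\in A]]$, put
$$Z(\Gamma,\psi)=\sum_c\la\la\Gamma,c,\psi\ra\ra\prod_\alpha X_\alpha^{c_\alpha},
\qquad
\la\la\Gamma,c,\psi\ra\ra=\frac{\prod_e c_e!}{\prod_\alpha c_\alpha!}\,
\la\Gamma,c,\psi\ra .$$
A presentation of $\Gamma$ in the plane orders $H$, and its crossings define a
sign $s(c)$. This sign is $1$ for the presentations of planar graphs used in
\cite{CM}; see Remark \ref{rem:sign}. We write $e:h\to h'$ or $\alpha:h\to h'$
for an edge or an angle made of the half-edges $h<h'$. Let $\omega$ be the
determinant on $\C^2$, give each half-edge a variable $x_h=(z_h,w_h)$, and set
$$\mathcal Q(x)=2i\sum_{e:h\to h'}\omega(x_h,x_{h'})
+2i\sum_{\alpha:h\to h'}X_\alpha\,\omega(\psi_h^{-1}x_h,\psi_{h'}^{-1}x_{h'}).$$

\begin{theorem}[\cite{CM}, Theorem 1.1]\label{thm:series}
For every $\Gamma$, every presentation and every $\psi:H\to\mathrm{SL}_2(\C)$,
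$$\sum_c s(c)\la\la\Gamma,c,\psi\ra\ra\prod_\alpha X_\alpha^{c_\alpha}
=\det(\mathcal Q)^{-1/2},$$
where the square root has constant term $1$. In particular
$Z(\Gamma,\psi)=\det(\mathcal Q)^{-1/2}$ for a planar graph presented as in
\cite{CM}.
\end{theorem}

The original proof regularizes a Gaussian integral, treats real holonomies
first and then continues analytically. For trivial holonomy, convergent complex
Gaussian integrals were found by Freidel and Hnybida \cite{FH} and by Bonzom,
Costantino and Livine \cite{BCL}. The proof in Section \ref{sec:series} takes a
few lines and stays within formal series, so it covers all complex holonomies
at once. Its mechanism is classical: it is the algebraic form of Gaussian
integration by parts, also called the Schwinger--Dyson equation.

\subsection{Asymptotics from an integral formula}

Let $[\Gamma,c]$ be the normalized square of the evaluation, defined in
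\eqref{eq:square}. A \emph{configuration} assigns a unit vector $P_e\in\R^3$ to
each oriented edge, so that $P_{-e}=-P_e$ and $\sum c_eP_e=0$ over the edges
leaving any vertex. Let $I$ be the set of configurations up to rotation. For
$\eta\in\R^3$ and $\xi\in U=(\R^3)^V$, put
$$r_P(\eta)=\sum_e c_e|P_e\times\eta|^2,\qquad
q_P(\xi)=\sum_{e:v\to w}c_e|P_e\times(\xi_v-\xi_w)|^2 .$$
Each edge is counted once in these sums. Let $K\subset U$ be the subspace of
constant families. The first hypothesis is infinitesimal rigidity.

\begin{itemize}
\item[(H1)] The triangle inequalities are strict at every vertex, and
$\ker q_P=K$ for every configuration $P$.
\end{itemize}

This is Hypothesis 1 of \cite{CM}, in the form given in the remark that follows
it there. For two configurations $P,Q$, choose $\rho_v\in\mathrm{SU}_2$ rotating
$P_e$ to $Q_e$ for the three edges at $v$, and a unit vector $u_e\in\C^2$ above
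$P_e$ in the Hopf fibration. The \emph{phase function} is
$\tau_e=e^{i\theta_e}=\la\rho_vu_e,\rho_wu_e\ra$ for $e:v\to w$.

\begin{itemize}
\item[(H2)] If $P\ne Q$ in $I$, then $\tau_e\neq\pm1$ for every edge $e$.
\end{itemize}

For $\kappa>1$, consider the form
$$q^\kappa_{P,Q}(\xi)=\sum_{e:v\to w}c_e\Big(
\frac{\kappa^2\tau_e^2+1}{\kappa^2\tau_e^2-1}\,|Q_e\times(\xi_v-\xi_w)|^2
+2i\,Q_e\cdot(\xi_v\times\xi_w)\Big).$$
Like $q_P$, it is unchanged when a constant is added to $\xi$, and under (H1)
its real part is positive definite on $K^\perp$. For such forms, $\detp$ denotes
the determinant on $K^\perp$, and square roots are taken as in Appendix
\ref{app}. Finally, put
$$\detp(q_{P,Q})^{1/2}=\lim_{\kappa\to1^+}(\kappa-1)^{-3/2}
\detp(q^\kappa_{P,Q})^{1/2}.$$

\begin{theorem}[\cite{CM}, Theorem 1.3]\label{thm:asymp}
Assume {\rm(H1)} and {\rm(H2)}. Then $I$ is finite, the above limit exists and
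is non-zero for $P\ne Q$, and
\begin{multline*}
[\Gamma,kc]=\frac{(2N)^{3/2}}{(\pi k^3)^{N-1}}\Bigg(
\sum_{P\in I}\frac{\det(r_P)^{1/2}}{\detp(q_P)^{1/2}}\\
+\sum_{\substack{(P,Q)\in I^2/\pm1\\ P\ne Q}}2\re\bigg(
\frac{i^N\det(r_P)^{1/2}\,e^{i\sum_e(kc_e+1)\theta_e}}
{\detp(q_{P,Q})^{1/2}\prod_e\sin\theta_e}\bigg)+O(k^{-1})\Bigg).
\end{multline*}
\end{theorem}

The statement in \cite{CM} has a third hypothesis, a corank condition which
serves to make $\detp(q_{P,Q})$ non-zero. We do not need it.

The proof in \cite{CM} writes the square $[\Gamma,kc]$ as an integral over a
quotient of dimension $12N-6$. It then solves the critical point equations,
deforms the Hessian, integrates out the edge variables and treats two kinds of
critical points separately. We expand the evaluation itself, which is an
integral of dimension $6N-3$, and square at the end. Only the maxima of the
modulus of the integrand contribute. They are the elements of $I$, and the real
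part of the Hessian there is $q_P$, so (H1) is exactly what Laplace's method
requires.

This integral is not new. It is built from the coherent intertwiners of Livine
and Speziale \cite{LS}, who also estimated their norms. The closest earlier work
is that of Dowdall, Gomes and Hellmann \cite{DGH}, who expanded it as a sum over
polyhedra, with coefficients left as Hessian determinants. Kami\'nski and
Steinhaus \cite{KS} singled out these determinants as the obstacle to the
method, and avoided them for the $6j$-symbol by modifying the states.

What we add is Lemma \ref{lem:det}, which we have not found in the literature.
It factors the Hessians and converts their determinants into those of Theorem
\ref{thm:asymp}, phases included. The fact behind it, that the rotations of a
closed triangle form a Lagrangian orbit, is already central in \cite{Ro}.
Lagrangian arguments are also used in \cite{KP} to prove that Hessians are
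non-degenerate.

\section{Two descriptions of spin network evaluations}\label{sec:def}

We follow the conventions of \cite{CM}. Loops and multiple edges are allowed,
and $\#E=3N$, $\#H=6N$. A coloring $c:E\to\N$ is \emph{admissible} if the three
colors at each vertex have an even sum and satisfy the triangle inequalities. A
half-edge has the color of its edge. The angle between $i$ and $j$ at a vertex
$(i,j,l)$ has the color $(c_i+c_j-c_l)/2$.

\subsection{Abstract description}

Let $V_n$ be the space of symmetric tensors in $(\C^2)^{\otimes n}$. It carries
the induced hermitian product, and the bilinear form $\omega_n$ defined by
$\omega_n(x^{\otimes n},y^{\otimes n})=\omega(x,y)^n$. By the Clebsch--Gordan
rule, the invariant vectors of $\bigotimes_{h\ni v}V_{c_h}$ form a line, with a
standard generator $\epsilon_v$. Up to sign, $\la\Gamma,c\ra$ is the contraction
of $\bigotimes_v\epsilon_v$ with $\bigotimes_e\omega_{c_e}$. One sets
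\begin{equation}\label{eq:square}
[\Gamma,c]=\frac{|\la\Gamma,c\ra|^2}{\prod_v\|\epsilon_v\|^2}.
\end{equation}
Here $\|\epsilon_v\|^2$ is the absolute value of a theta evaluation. The
quotient does not depend on the choice of the generators $\epsilon_v$.

\subsection{Computational description}

A \emph{presentation} places the vertices on a horizontal line, with the
half-edges pointing upwards in an order compatible with the cyclic orders, and
draws the edges as arcs above the line. Let $s(c)$ be the product of the signs
$(-1)^{c_ec_{e'}}$ over the crossings of distinct edges $e,e'$. With
$\Omega_e=\partial_{z_h}\partial_{w_{h'}}-\partial_{z_{h'}}\partial_{w_h}$ for
$e:h\to h'$, the evaluation with holonomy is
\begin{equation}\label{eq:def}
\la\Gamma,c,\psi\ra=s(c)\prod_e\frac{\Omega_e^{c_e}}{c_e!^2}
\prod_{\alpha:h\to h'}\big(-\omega(\psi_h^{-1}x_h,\psi_{h'}^{-1}x_{h'})
\big)^{c_\alpha}.
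\end{equation}

\begin{remark}\label{rem:sign}
If $\Gamma$ is planar, the sign $s$ is only a matter of orienting the edges.
Indeed, any presentation is obtained from a drawing without crossings by
deforming the edges. The sign can change only when an edge $e$ passes over a
vertex. The colors there have an even sum, so it changes by $(-1)^{mc_e}$, where
$m$ is the number of ends of $e$ at that vertex. Hence
$s(c)=\prod_{e\in F}(-1)^{c_e}$ for a fixed set $F$ of edges, and reversing
these edges in \eqref{eq:def} absorbs the sign. The proof below holds for any
orientation of the edges.
\end{remark}

\section{Generating series via a differential equation}\label{sec:series}

\begin{proof}[Proof of Theorem \ref{thm:series}]
List the $12N$ variables $z_h,w_h$ as a column $x=(x_j)$, and define symmetric
matrices $\mE$ and $\mA$ by
$$\tfrac12x^T\mE x=\sum_{e:h\to h'}\omega(x_h,x_{h'}),\qquad
\tfrac12x^T\mA x=\sum_{\alpha:h\to h'}X_\alpha\,
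\omega(\psi_h^{-1}x_h,\psi_{h'}^{-1}x_{h'}).$$
Then $\mE^2=\id$, $\det\mE=1$ and
$\det(\mathcal Q)=i^{12N}\det(\mE+\mA)=\det(\mE+\mA)$. Put
$$\Delta=\sum_e\Omega_e=\tfrac12\partial^T\mE\,\partial,\qquad
\ell(F)=(e^\Delta F)|_{x=0},\qquad \Phi=e^{-\frac12x^T\mA x}.$$
We work in $\C[x][[X]]$, where each coefficient of $\ell(F)$ is a finite sum.
Expand both exponentials in $Z=\ell(\Phi)$. A monomial
$\prod_\alpha X_\alpha^{c_\alpha}$ survives only if the two halves of each edge
get the same degree, that is, if it comes from an admissible coloring. By
\eqref{eq:def} its coefficient is then $s(c)\la\la\Gamma,c,\psi\ra\ra$. So $Z$
is the series to be computed.

The commutator $[\Delta,x_j]=(\mE\partial)_j$ commutes with $\Delta$, whence
$\ell(x_jF)=\ell((\mE\partial)_jF)$. Take $F=x_l\Phi$. The matrix
$T_{jl}=\ell(x_jx_l\Phi)$ then satisfies $T=\mE(Z\id-\mA T)$, that is,
$T=Z(\mE+\mA)^{-1}$. Therefore
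$$\frac{\partial Z}{\partial X_\alpha}
=-\frac12\tr\Big(T\frac{\partial\mA}{\partial X_\alpha}\Big)
=-\frac Z2\,\frac{\partial}{\partial X_\alpha}\log\det(\mE+\mA).$$
Thus $Z\det(\mE+\mA)^{1/2}$ is constant, and it equals $1$ at $X=0$.
\end{proof}

\section{An integral formula for spin network evaluations}\label{sec:integral}

From now on the holonomy is trivial and (H1) is assumed.

\subsection{Unit vectors and rotations}

Let $G=\mathrm{SU}_2$. Identify its Lie algebra with $\R^3$ so that
$\xi\eta=-\xi\cdot\eta+\xi\times\eta$, and write $\hat g\xi=g\xi g^{-1}$. The
hermitian product of $\C^2$ is antilinear on the left. Define $u^\perp$ by
$\omega(u,y)=\la u^\perp,y\ra$. The map $u\mapsto u^\perp$ is antilinear,
commutes with $G$, and satisfies $\omega(u^\perp,y^\perp)=\ba{\omega(u,y)}$.

The Hopf map sends a unit vector $u$ to the element $n=n(u)\in S^2$ which acts
by $i$ on $u$ and by $-i$ on $u^\perp$. For $\xi\in\R^3$ we have
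$$\xi u=i(n\cdot\xi)\,u+\zeta_u(\xi)\,u^\perp,\qquad\text{where }
\zeta_u(\xi)=\omega(u,\xi u).$$
Note that $n(u^\perp)=-n(u)$ and $\zeta_{u^\perp}=\ba{\zeta_u}$. Computing
$\la\xi u,\eta u\ra=-\la u,\xi\eta u\ra$ in two ways gives
\begin{equation}\label{eq:zeta}
\ba{\zeta_u(\xi)}\,\zeta_u(\eta)=(n\times\xi)\cdot(n\times\eta)
-i\,n\cdot(\xi\times\eta).
\end{equation}
Since $e^\xi=1+\xi-\frac12|\xi|^2+O(|\xi|^3)$, we also have
\begin{equation}\label{eq:exp}
e^\xi u=\exp\big(i\,n\cdot\xi-\tfrac12|\zeta_u(\xi)|^2\big)\,u
+\zeta_u(\xi)\,u^\perp+O(|\xi|^3).
\end{equation}

\subsection{Derivation of the formula}

Draw at each vertex a triangle whose side lengths are the three colors. In other
words, choose unit vectors $u_h\in\C^2$ such that the $n_h=n(u_h)$ satisfy
\begin{equation}\label{eq:closure}
\sum_{h\ni v}c_hn_h=0\qquad\text{for all }v\in V.
\end{equation}
Orient the edges. An edge $e$ will always go from a half-edge $h$ at $v$ to a
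half-edge $h'$ at $w$. Put
$$f(g)=\prod_e\omega(g_vu_h,g_wu_{h'})^{c_e}\quad(g\in G^V),\qquad
\phi_v(g)=\prod_{h\ni v}\la u_h,gu_h\ra^{c_h}\quad(g\in G).$$
The colors at a vertex have an even sum, so these functions descend to $\SO_3^V$
and $\SO_3$. All Haar measures have total mass one.

The vector $\int_G\bigotimes_{h\ni v}(gu_h)^{\otimes kc_h}\,\dd g$ is invariant,
and its squared norm is $\int\phi_v^k$. The contraction of these vectors along
the edges is $\int f^k$. Using them as generators in \eqref{eq:square}, we get
\begin{equation}\label{eq:integral}
[\Gamma,kc]\,\prod_v\int_{\SO_3}\phi_v^k\,\dd g
=\Big|\int_{\SO_3^V}f^k\,\dd g\Big|^2 .
\end{equation}
If one of the vectors vanishes, both sides are zero.

\section{Asymptotics of the evaluations}

\subsection{Description of the maxima}

We have $|f|\le1$, with equality exactly when $\hat g_wn_{h'}=-\hat g_vn_h$ for
every edge. Calling this common vector $P_e$, we obtain a configuration by
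\eqref{eq:closure}. Conversely, each configuration comes from exactly one point
of $\SO_3^V$, because two non-degenerate triangles with the same side lengths
differ by a unique rotation. Moreover $f$ is invariant under simultaneous left
multiplication. So the points where $|f|=1$, up to this action, correspond to
the elements of $I$. Let $f_P$ be the value of $f$ at those corresponding to
$P$.

If $g$ is such a point and $|\mu_h|=1$, we may replace the $u_h$ by
$\mu_hg_vu_h$. This translates $f$ on the right by $g$ and multiplies it by a
constant of modulus one. In this way the $u_h$ can be \emph{adapted} to any
given configuration $P$, meaning that $u_{h'}=u_h^\perp$ and $n_{h'}=P_e$ for
every edge.

\subsection{The second variation}

For $\xi\in U$ and $h\ni v$, write $\zeta_h=\zeta_{u_h}(\xi_v)$. For
$t\in\C^E$ and a configuration $P$, define
\begin{align*}
S_t(\xi)&=\sum_hc_h|\zeta_h|^2-2\sum_ec_et_e\,\zeta_h\zeta_{h'},\\
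B_P(\xi)&=q_P(\xi)+2i\sum_ec_e\,P_e\cdot(\xi_v\times\xi_w).
\end{align*}
The form $S_0=\sum_v\sum_{h\ni v}c_h|n_h\times\xi_v|^2$ is positive definite,
and its determinant depends only on $c$. The real part of $S_t$ is positive
definite when all $|t_e|<1$. The form $B_P$ is unchanged when a constant is
added to $\xi$.

\begin{lemma}\label{lem:hessian}
Let $|f(g)|=1$, let $P$ be the associated configuration, and let
$\lambda_e=\omega(g_vu_h,g_wu_{h'})$. Then
$$f(ge^\xi)=f_P\exp\big(-\tfrac12S_{\lambda^{-2}}(\xi)+O(|\xi|^3)\big),\qquad
S_{\lambda^{-2}}(\xi)=B_P\big((\hat g_v\xi_v)_v\big).$$
\end{lemma}

\begin{proof}
Put $a=g_vu_h$ and $b=g_wu_{h'}=\lambda_ea^\perp$. Then
$\omega(a^\perp,b^\perp)=\lambda_e^{-1}$ and
$\omega(a,b^\perp)=\omega(a^\perp,b)=0$. By \eqref{eq:exp}, the quantity
$\omega(g_ve^{\xi_v}u_h,g_we^{\xi_w}u_{h'})$ equals
$$\lambda_e\exp\big(i\,n_h\cdot\xi_v+i\,n_{h'}\cdot\xi_w
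-\tfrac12|\zeta_h|^2-\tfrac12|\zeta_{h'}|^2+\lambda_e^{-2}\zeta_h\zeta_{h'}
+O(|\xi|^3)\big).$$
In the product defining $f$, the linear terms cancel by \eqref{eq:closure}. This
proves the first formula.

Since $g_ve^{\xi_v}=e^{\hat g_v\xi_v}g_v$, it is enough to check the second one
when the $u_h$ are adapted to $P$ and $g=1$. Then $\lambda_e=1$, and with
$\zeta=\zeta_{u_{h'}}$ we have $\zeta_h=\ba{\zeta(\xi_v)}$ and
$\zeta_{h'}=\zeta(\xi_w)$. The edge $e$ contributes $c_e$ times
$$|\zeta(\xi_v-\xi_w)|^2-2i\operatorname{Im}\big(\ba{\zeta(\xi_v)}\zeta(\xi_w)\big),$$
and \eqref{eq:zeta} concludes.
\end{proof}

\subsection{Applying Laplace's method}

\begin{proposition}\label{prop:laplace}
Under {\rm(H1)} alone, $I$ is finite and
$$[\Gamma,kc]=\frac{(2N)^{3/2}}{(\pi k^3)^{N-1}}
\Big(\Big|\sum_{P\in I}a_Pf_P^k\Big|^2+O(k^{-1})\Big),$$
where $a_P=8^{(N-1)/2}(2N)^{3/4}\det(S_0)^{1/4}\detp(B_P)^{-1/2}$.
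\end{proposition}

\begin{proof}
We apply \eqref{eq:laplace} to the integrals in \eqref{eq:integral}. As $G$ is a
unit sphere, of volume $2\pi^2$, the Haar measure of $\SO_3$ has density
$\pi^{-2}$ at $\xi=0$. Each copy of $\SO_3$ therefore contributes the factor
$\gamma=\pi^{-2}(2\pi/k)^{3/2}=(8/\pi k^3)^{1/2}$.

The function $\phi_v$ has modulus one only at the identity. By \eqref{eq:exp}
and \eqref{eq:closure},
$\phi_v(e^{\xi_v})=\exp(-\frac12\sum_{h\ni v}c_h|\zeta_h|^2+O(|\xi_v|^3))$. Hence
$$\prod_v\int\phi_v^k\,\dd g=\gamma^{2N}\det(S_0)^{-1/2}\big(1+O(k^{-1})\big).$$

In $\int f^k$, use left invariance to fix $g_{v_0}=1$ at one vertex. There
remains one maximum for each $P\in I$. By Lemma \ref{lem:hessian}, its Hessian
is isometric to the restriction of $B_P$ to $\{\xi_{v_0}=0\}$, whose real part
is positive definite by (H1). The orthogonal projection from this subspace to
$K^\perp$ has Jacobian $(2N)^{-3/2}$. So $I$ is finite and
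$$\int f^k\,\dd g=\gamma^{2N-1}(2N)^{3/2}
\Big(\sum_{P\in I}f_P^k\,\detp(B_P)^{-1/2}+O(k^{-1})\Big).$$
Substitute both expansions in \eqref{eq:integral}.
\end{proof}

\subsection{Factoring the Hessian}

It remains to identify the terms of the square. Fix a configuration $Q$ and
adapt the $u_h$ to it, so that $S_1=B_Q$. For $t\in\C^E$ with all $|t_e|<1$, put
$$b_t(\xi)=B_Q(\xi)+\sum_e\frac{2c_et_e}{1-t_e}\,|Q_e\times(\xi_v-\xi_w)|^2 .$$
Since $1+\frac{2t_e}{1-t_e}=\frac{1+t_e}{1-t_e}$ has positive real part, the
real part of $b_t$ is positive definite on $K^\perp$. For
$t_e=\kappa^{-2}\tau_e^{-2}$ we have $b_t=q^\kappa_{P,Q}$.

\begin{lemma}\label{lem:det}
If all $|t_e|<1$, then
$$\detp(b_t)^{1/2}\,\det(S_0)^{1/2}\prod_e(1-t_e)
=\detp(B_Q)^{1/2}\;\ba{\det(S_{\bar t})^{1/2}}.$$
\end{lemma}

\begin{proof}
Identify forms with their symmetric matrices in an orthonormal basis of $U$. Let
$M$ be the complex matrix of $\xi\mapsto(\sqrt{c_h}\,\zeta_h)_{h\in H}$; it is
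square, of size $6N$. Let $J$ exchange the two halves of each edge, and view $t$
as the diagonal matrix with entry $t_e$ on both halves of $e$.

By \eqref{eq:zeta}, the imaginary part of $\xi^TM^*M\eta$ is
$-\sum_v\sum_{h\ni v}c_h\,n_h\cdot(\xi_v\times\eta_v)$, which vanishes by
\eqref{eq:closure}. Thus $S_0=M^*M=M^T\ba M$. In particular $M$ is invertible,
and
$$S_t=M^T(\ba M-tJM),\qquad B_Q=M^TD,\quad\text{where }D=\ba M-JM.$$
With $\zeta=\zeta_{u_{h'}}$, the entries of $D\xi$ at $h$ and $h'$ are
$\sqrt{c_e}\,\zeta(\xi_v-\xi_w)$ and minus its conjugate. It follows that
$DK=0$ and that
$$b_t=B_Q+D^*t(1-t)^{-1}D=C\,B_Q,\qquad C=\id+D^*t(1-t)^{-1}(M^T)^{-1}.$$
The image of $C-\id$ lies in $K^\perp\otimes\C$. So $C$ preserves this subspace
and induces the identity on the quotient, which gives
$\detp(b_t)=\det(C)\detp(B_Q)$. On the other hand $D^*=M^T-M^*J$, so
$$C\,M^T(1-t)\ba M=\big(M^T(1-t)+D^*t\big)\ba M=M^*M-M^*Jt\ba M=\ba{S_{\bar t}}.$$
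Hence $\det(C)\det(S_0)\prod_e(1-t_e)^2=\ba{\det(S_{\bar t})}$, and the two
sides of the lemma have the same square. They are continuous and non-zero on the
polydisc, and they agree at $t=0$.
\end{proof}

\subsection{Collecting the terms}

Let $P$ be a second configuration, possibly equal to $Q$, and let $g$ be the
corresponding maximum. We can take $\rho_v=g_v^{-1}$ in the definition of the
phase function, and then
$\lambda_e=\la g_vu_{h'},g_wu_{h'}\ra=\tau_e^{-1}$. Consequently
\begin{equation}\label{eq:phase}
f_Q\ba{f_P}=\prod_e\tau_e^{c_e}.
\end{equation}

Take $t=\kappa^{-2}\tau^{-2}$ and $\epsilon=\kappa^2-1$, so that
$S_{\bar t}=\kappa^{-2}(S_{\tau^2}+\epsilon S_0)$. By Lemma \ref{lem:hessian},
the isometry $(\xi_v)\mapsto(\hat g_v\xi_v)$ carries $S_{\tau^2}$ to $B_P$. It
carries $S_0$ to
$$R(\xi)=\sum_ec_e\big(|P_e\times\xi_v|^2+|P_e\times\xi_w|^2\big).$$
The constant family $\eta$ has squared norm $2N|\eta|^2$, and $R$ takes the
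value $2r_P(\eta)$ on it. So $\det(R|_K)=N^{-3}\det(r_P)$. After rescaling $K$
by $\epsilon^{-1/2}$, the form $B_P+\epsilon R$ tends to
$R|_K\oplus B_P|_{K^\perp}$. Therefore, as $\kappa\to1^+$,
$$\det(S_{\bar t})^{1/2}\sim\Big(\frac{2(\kappa-1)}N\Big)^{3/2}
\det(r_P)^{1/2}\,\detp(B_P)^{1/2}.$$
Inserting this in Lemma \ref{lem:det} and using the definition of $a_P$ and
$a_Q$, we obtain
\begin{equation}\label{eq:key}
a_Q\ba{a_P}=\lim_{\kappa\to1^+}
\frac{8^N(\kappa-1)^{3/2}\det(r_P)^{1/2}}
{\detp(q^\kappa_{P,Q})^{1/2}\prod_e(1-\kappa^{-2}\tau_e^{-2})}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:asymp}]
Expand the square in Proposition \ref{prop:laplace} as the sum over
$(P,Q)\in I^2$ of the terms $T_{P,Q}=a_Q\ba{a_P}\,(f_Q\ba{f_P})^k$.

If $P=Q$, take $\tau=1$. Then $(\kappa-1)q^\kappa_{P,P}$ tends to $q_P$ on the
space $K^\perp$, of dimension $6N-3$, and
$\prod_e(1-\kappa^{-2})\sim8^N(\kappa-1)^{3N}$. So \eqref{eq:key} gives
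$$T_{P,P}=\frac{\det(r_P)^{1/2}}{\detp(q_P)^{1/2}}.$$

If $P\ne Q$, then $1-\tau_e^{-2}=2ie^{-i\theta_e}\sin\theta_e$ is non-zero by
(H2). Since $a_Q\ba{a_P}\ne0$, formula \eqref{eq:key} shows that the limit
defining $\detp(q_{P,Q})^{1/2}$ exists and is non-zero. With \eqref{eq:phase}
and $i^{-3N}=i^N$, it gives
$$T_{P,Q}=\frac{i^N\det(r_P)^{1/2}\,e^{i\sum_e(kc_e+1)\theta_e}}
{\detp(q_{P,Q})^{1/2}\prod_e\sin\theta_e}.$$

Finally we pair these terms. We have $B_{-P}=\ba{B_P}$, and replacing $(P,Q)$ by
$(-P,-Q)$ replaces $u_e$ by $u_e^\perp$, which conjugates $\tau$. Hence
$T_{-P,-Q}=\ba{T_{P,Q}}$, and we only have to check that the two pairs are
distinct.

If $-P=P$ in $I$, all the $P_e$ lie in a plane. For $\xi_v$ in this plane, the
conditions $P_e\times(\xi_v-\xi_w)=0$ are $3N$ scalar equations in $4N$
unknowns, related by $\sum_ec_eP_e\times(\xi_v-\xi_w)=0$. Their solutions form a
space of dimension at least $N+1$, and (H1) says that this dimension is $2$. So
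$N=1$. Then $\Gamma$ is a theta graph, for which $I$ is a point, or has a loop,
in which case $I$ is empty. In neither case is there a pair $P\neq Q$.
\end{proof}

\begin{remark}
The identity $|T_{P,Q}|^2=T_{P,P}T_{Q,Q}$ expresses the modulus of the mixed
determinant through the two rigidity determinants:
$$|\detp(q_{P,Q})|\prod_e\sin^2\theta_e
=\Big(\frac{\det(r_P)}{\det(r_Q)}\,\detp(q_P)\,\detp(q_Q)\Big)^{1/2}.$$
\end{remark}

\appendix
\section{Square roots and Laplace's method}\label{app}

The complex quadratic forms on $\R^n$ with positive definite real part are
non-degenerate and form a convex set. On this set, $\det(S)^{1/2}$ denotes the
continuous square root which is positive on real forms; this is also the
convention of \cite{CM}. It commutes with complex conjugation and is
multiplicative under direct sums. A real change of variables $L$ multiplies it
by $|\det L|$.

Let $F$ be a smooth complex function with $|F|\le1$ on a closed $n$-manifold
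with a smooth measure. Suppose that each point $y$ with $|F(y)|=1$ is the origin
of coordinates $\xi$ in which
$$F=F(y)\exp\big(-\tfrac12S_y(\xi)+O(|\xi|^3)\big),$$
with $\re S_y$ positive definite. Let $m_y$ be the density of the measure at
$\xi=0$. These points are isolated, hence finite in number, and $F^k$ is
exponentially small away from them. Applying \cite[Theorem 7.7.5]{Ho} near each
of them gives, as $k\to\infty$,
\begin{equation}\label{eq:laplace}
\int F^k=\Big(\frac{2\pi}k\Big)^{n/2}
\Big(\sum_ym_y\,F(y)^k\det(S_y)^{-1/2}+O(k^{-1})\Big).
\end{equation}

\end{document}
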